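\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of ergodicity and the central limit theorems for the
parabolic Anderson model with delta initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on the line, with space-time white
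noise and initial condition $\delta_0$, and let $\bm p_t$ be the heat kernel.
Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP} proved that $u(t)/\bm p_t$ is
ergodic, that its normalized average over $[0,N]$ is within
$O(\sqrt{\log N/N})$ of the normal law in total variation, and that a
functional central limit theorem holds. We give short proofs of all three
results. The rate comes from one pointwise inequality, which follows from the
Chapman--Kolmogorov equation for the Brownian bridge.
\end{abstract}

\noindent{\it Running head:} A short proof of the CLT for PAM.

\section{Introduction}

We study the \emph{parabolic Anderson model}
\[
  \partial_t u=\tfrac12\partial_x^2u+u\,\eta
  \quad\text{on }\X:=(0,\infty)\times\R,\qquad u(0)=\delta_0,
\]
driven by a space-time white noise $\eta$. Its solution, in the sense of Walsh
\cite{Walsh}, is the predictable random field with finite second moments that
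satisfies
\[
  u(t,x)=\bm p_t(x)+\int_{(0,t)\times\R}\bm p_{t-s}(x-y)u(s,y)\,\eta(\d s\,\d y),
  \qquad \bm p_t(x):=\frac{\e^{-x^2/(2t)}}{\sqrt{2\pi t}}.
\]
Put $U(t,x):=u(t,x)/\bm p_t(x)$ and $U(0,x):=1$. For points $a=(s,y)$ and
$b=(t,x)$ of $\X$, let
\begin{equation}\label{q}
  q(a,b):=\frac{\bm p_s(y)\,\bm p_{t-s}(x-y)}{\bm p_t(x)}
  =\bm p_{s(t-s)/t}\Big(y-\frac st x\Big)\qquad\text{if }s<t,
\end{equation}
and $q(a,b):=0$ otherwise. This is the density, at time $s$, of a Brownian
bridge from the origin $o:=(0,0)$ to $b$. The equation for $u$ now reads
\begin{equation}\label{U}
  U(b)=1+\int_\X q(a,b)U(a)\,\eta(\d a).
\end{equation}

The three theorems below are the main results of Chen, Khoshnevisan, Nualart,
and Pu \cite{CKNP}, except that the first is stated there with weak mixing in
place of mixing. Our aim is to prove them more simply. We use no lemma or
estimate from that paper.

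\begin{theorem}\label{th:mix}
For each $t>0$, the process $\{U(t,x)\}_{x\in\R}$ is stationary and mixing.
In particular, it is weakly mixing and ergodic.
\end{theorem}

The other two theorems concern the fluctuations of the averages
\[
  \mathcal S_{N,t}:=\frac1N\int_0^N[U(t,x)-1]\,\d x .
\]

\begin{theorem}\label{th:TV}
Fix $t>0$. There are constants $c=c(t)>0$ and $N_0=N_0(t)>\e$ such that the
total variation distance to the standard normal law satisfies
\[
  d_{\rm TV}\bigg(\frac{\mathcal S_{N,t}}{\sqrt{\Var(\mathcal S_{N,t})}}\,,\,
  {\rm N}(0,1)\bigg)\le c\,\sqrt{\frac{\log N}{N}}\qquad\text{for }N\ge N_0.
\]
\end{theorem}

Proposition \ref{pr:cov} below identifies the normalization:
$\Var(\mathcal S_{N,t})=2t\log(N)/N+O(1/N)$.

\begin{theorem}\label{th:FCLT}
Fix $T>0$, and let $B$ be a standard Brownian motion. As $N\to\infty$, the
processes $\sqrt{N/\log N}\,\mathcal S_{N,\bullet}$ converge in law to
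$\sqrt2\,B$ in $C[0,T]$ with the uniform topology.
\end{theorem}

We now compare the proofs with earlier ones. First, Theorem \ref{th:mix} is
obtained in \cite{CKNP} from covariance estimates. We deduce it from the fact
that shears act on white noise in a mixing way. That fact is known; see
Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS} and Chen and Jim\'enez
\cite[Lemma 4.3]{CJ}. Amir, Corwin, and Quastel \cite{ACQ} had already used
shears to prove stationarity.

Second, Theorem \ref{th:TV} is the hardest of the three, and it is where our
main simplification lies. Write $F=N\mathcal S_{N,t}=\int gU\,\d\eta$, with $g$
the deterministic kernel in \eqref{g}. The Malliavin--Stein method, which
Huang, Nualart, and Viitasaari \cite{HNV} brought to this subject, asks for the
variance of $\Theta=\langle DF,gU\rangle$. In \cite{CKNP}, $\Theta$ is split in
two, and each variance is bounded by a multiple integral of heat kernels that
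is then estimated by repeated rescaling and Fourier analysis. Khoshnevisan,
Nualart, and Pu \cite{KNP} extended the result to colored noise. Here no such
integral has to be evaluated. We show that the derivative of $\Theta$ is
dominated by $g$ itself:
\begin{equation}\label{idea}
  \|D_c\Theta\|_2\le C\Lambda\,g(c),\qquad\text{where }
  \Lambda:=\int_0^t\sup_y g(s,y)\,\d s .
\end{equation}
The total variation distance is therefore at most $C\Lambda/\|g\|_{L^2}$.
Since $g(s,\cdot)$ is a smoothed box of height $t/s$ and area $N$, one sees
quickly that $\Lambda$ is of order $\log N$ and $\|g\|_{L^2}^2$ is of order
$N\log N$.

We have not found \eqref{idea} in the literature, but the tools behind it are
known. Applying Poincar\'e's inequality to a variable such as $\Theta$ is the
idea of the second-order Poincar\'e inequalities of Chatterjee
\cite{Chatterjee}, Nourdin, Peccati, and Reinert \cite{NPR}, and Vidotto
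\cite{Vidotto}. It is used for Anderson models in \cite{KNP,BNQZ,NXZ}. Our
Lemma \ref{lem:Q} restates the chaos expansion and moment bounds of the Green
function \cite{AJRS} and the factorization of the Malliavin derivative
\cite{GP,BCW}; we include its proof.

Finally, Theorem \ref{th:FCLT} needs no multivariate form of Stein's method,
because the first Wiener chaos dominates. Gu and Pu \cite{GP} observed this for
averages of $\log u$. For tightness we reduce two terminal times to one by the
Chapman--Kolmogorov equation, as Balan, Chen, and Wang \cite{BCW} do for
$\log u$ away from time zero. An $L^1$--$L^\infty$ bound involving the same
quantity $\Lambda$ then replaces the Fourier estimates of \cite{CKNP}, and
works down to time zero.

Section \ref{sec:pre} collects the tools, and \S\ref{sec:mix} proves Theorem
\ref{th:mix}. The covariance is computed in \S\ref{sec:cov}. Theorems
\ref{th:TV} and \ref{th:FCLT} are proved in \S\ref{sec:TV} and
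\S\ref{sec:FCLT}. The Appendix holds the elementary bounds on $g$.

Throughout, $\|\cdot\|_k$ is the norm of $L^k(\Omega)$, $\HH:=L^2(\X)$, and
$\eta(f)$ is the Wiener integral of $f\in\HH$. The letters $a,b,c$ denote
space-time points, and $\d a$ is Lebesgue measure on $\X$. We fix $T>0$ and
assume that $N\ge\e$ and that all times are at most $T$. The constant $C$ may
change from line to line, but depends only on $T$ and on the order $k\ge2$ of
the moment at hand.

\section{Preliminaries}\label{sec:pre}

\subsection{Wiener chaos}

Let $I_n$ be the $n$-fold Wiener--It\^o integral and $D$ the Malliavin
derivative. Give the Sobolev space $\D^{1,k}$ the norm
$\|X\|_{1,k}:=\|X\|_k+\|\,\|DX\|_\HH\|_k$. We use the following textbook
facts; see \cite[Chapter 1]{Nualart} and \cite[Chapter 2]{NP}.

\begin{enumerate}
\item[(i)] If $f\in L^2(\X^n)$ vanishes unless the times of its arguments
increase, then $I_n(f)$ is the iterated Walsh integral of $f$, and
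$\|I_n(f)\|_2=\|f\|_{L^2}$.

\item[(ii)] $D_cI_n(f)=\sum_{j=1}^nI_{n-1}(f_{j,c})$, where $f_{j,c}$ is $f$
with its $j$th argument frozen at $c$. Also,
$I_{m+n}(f\otimes f')=I_m(f)I_n(f')$ when $f$ and $f'$ are supported on
disjoint time intervals.

\item[(iii)] If $X$ is in the $n$th chaos, then
$\|X\|_k\le(k-1)^{n/2}\|X\|_2$ (hypercontractivity) and
$\E\|DX\|_\HH^2=n\,\E X^2$. Applying the first bound also to $D_cX$, and using
Minkowski's inequality, we get
$\|X\|_{1,k}\le(1+\sqrt n)(k-1)^{n/2}\|X\|_2$.

\item[(iv)] If $X_1,X_2,X_3\in\D^{1,6}$, then $X_1X_2X_3\in\D^{1,2}$, the
Leibniz rule holds, and $\|X_1X_2X_3\|_{1,2}\le C\prod_i\|X_i\|_{1,6}$.

\item[(v)] If $X\in\D^{1,2}$, then $\Var(X)\le\int_\X\|D_cX\|_2^2\,\d c$
(Poincar\'e's inequality).
\end{enumerate}

\subsection{The Malliavin derivative of \texorpdfstring{$U$}{U}}

Extend $q$ by setting $q(o,b):=1$. For $a\in\X\cup\{o\}$ and $b\in\X$, the
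semigroup property of $\bm p$ gives the Chapman--Kolmogorov equation
\begin{equation}\label{CK}
  \int_\R q\big(a,(r,z)\big)\,q\big((r,z),b\big)\,\d z=q(a,b)
\end{equation}
whenever $r$ lies strictly between the times of $a$ and $b$. For $a=o$ it says
that $q((r,\cdot),b)$ has integral one. Define $Q_0:=q$ and
\[
  Q_n(a,b):=I_n\big(q(a,c_1)q(c_1,c_2)\cdots q(c_n,b)\big),\qquad
  Q(a,b):=\sum_{n\ge0}Q_n(a,b),
\]
where $c_1,\dots,c_n$ are the variables of integration. Projecting \eqref{U} on
successive chaoses shows that the $n$th component of $U(b)$ is $Q_n(o,b)$. Thus
\begin{equation}\label{UQ}
  U(b)=Q(o,b).
\end{equation}
We work with jointly measurable versions of these fields.

\begin{lemma}\label{lem:Q}
For $a\in\X\cup\{o\}$, $b\in\X$, and $k\ge2$,
\[
  \|Q(a,b)\|_{1,k}\le Cq(a,b),\qquad
  D_cQ(a,b)=Q(a,c)\,Q(c,b)\quad\text{a.s., for a.e.\ }c.
\]
Moreover, $\|U(s,y)-1\|_2^2\le C\sqrt s$ for $(s,y)\in\X$.
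\end{lemma}

\begin{proof}
Let $a=(s,y)$ and $b=(t,x)$. We may assume $s<t$, since otherwise everything
vanishes. Write $c_i=(r_i,z_i)$, with $c_0=a$ and $c_{n+1}=b$. By \eqref{q},
the kernel of $Q_n(a,b)$ telescopes to
\[
  \frac{q(a,b)}{\bm p_{t-s}(x-y)}\prod_{i=0}^n\bm p_{r_{i+1}-r_i}(z_{i+1}-z_i),
  \qquad s<r_1<\dots<r_n<t.
\]
Square it, use $\bm p_r^2=(4\pi r)^{-1/2}\bm p_{r/2}$, and integrate out the
$z_i$. What remains is a Dirichlet integral:
\begin{align*}
  \|Q_n(a,b)\|_2^2
  &=q(a,b)^2\sqrt{4\pi(t-s)}\int_{s<r_1<\dots<r_n<t}
  \frac{\d r_1\cdots\d r_n}{\prod_{i=0}^n\sqrt{4\pi(r_{i+1}-r_i)}}\\
  &=q(a,b)^2\,\frac{\sqrt\pi\,((t-s)/4)^{n/2}}{\Gamma((n+1)/2)}.
\end{align*}
By (iii), $\sum_n\|Q_n(a,b)\|_{1,k}\le Cq(a,b)$, which gives the first claim.
Summing the display over $n\ge1$ with $a=o$ gives the last claim. Finally,
(ii) yields
\[
  D_cQ_n(a,b)=\sum_{i+j=n-1}Q_i(a,c)\,Q_j(c,b).
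\]
We sum this over $n$. The right side gives the Cauchy product of two series
that converge absolutely in $L^4(\Omega)$, and so it sums to $Q(a,c)Q(c,b)$.
\end{proof}

\subsection{The Malliavin--Stein bound}

The following general inequality is \cite[Theorem 8.2.1]{NN}, specialized to
Walsh integrals.

\begin{proposition}\label{pr:MS}
Let $v$ be predictable with $\E\|v\|_\HH^2<\infty$. If
$F=\int_\X v\,\d\eta$ belongs to $\D^{1,2}$ and has variance $\sigma^2>0$, then
\[
  d_{\rm TV}\big(F/\sigma,{\rm N}(0,1)\big)
  \le2\sigma^{-2}\sqrt{\Var\langle DF,v\rangle_\HH}.
\]
\end{proposition}

\subsection{The spatial integral}

Suppressing $N$ from the notation, we set $F_t:=N\mathcal S_{N,t}$ and
\begin{equation}\label{g}
  g_t(a):=\int_0^Nq\big(a,(t,x)\big)\,\d x,\qquad
  \Lambda_t:=\int_0^t\sup_{y}g_t(s,y)\,\d s,
\end{equation}
with $g_0:=0$. Note that $g_t(s,y)=0$ for $s\ge t$. By \eqref{U} and the
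stochastic Fubini theorem,
\begin{equation}\label{F}
  F_t=\int_\X g_t(a)U(a)\,\eta(\d a).
\end{equation}
Integrating \eqref{CK} over the endpoint $b\in\{t\}\times[0,N]$ gives
\begin{equation}\label{CKg}
  \int_\R q\big((s,y),(r,z)\big)\,g_t(r,z)\,\d z=g_t(s,y)
  \qquad\text{for }0<s<r<t.
\end{equation}
The only other facts we need about $g_t$ are in Lemma \ref{lem:g}. They
compare $g_t(s,\cdot)$ with the box $\chi_{s/t}$, where
\[
  \chi_\lambda:=\lambda^{-1}\bm 1_{[0,\lambda N]}\qquad(0<\lambda\le1).
\]

\section{Proof of Theorem \ref{th:mix}}\label{sec:mix}

For $h\in\R$, consider the shear $\theta_h(s,y):=(s,y+hs/t)$. It preserves
Lebesgue measure, so $\eta_h(f):=\eta(f\circ\theta_{-h})$ is again a white
noise. Given a functional $Y$ of $\eta$, write $Y^h$ for the same functional of
$\eta_h$. The second expression in \eqref{q} shows that
$q(\theta_ha,\theta_hb)=q(a,b)$. Since $\theta_h(t,x)=(t,x+h)$, the expansion
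\eqref{UQ} gives
\[
  U(t,x)^h=U(t,x+h)\qquad\text{a.s.}
\]
This proves stationarity. Mixing follows once we show that
\[
  \lim_{|h|\to\infty}\E[XY^h]=\E[X]\,\E[Y]
\]
for all square-integrable functionals $X,Y$ of $\eta$. As $Y\mapsto Y^h$ is an
isometry of $L^2(\Omega)$, we may assume by density that $X$ and $Y$ depend
only on the noise in a compact set $K\subset\X$. Times in $K$ are bounded away
from zero, so $\theta_hK\cap K=\varnothing$ when $|h|$ is large. For such $h$,
the variables $X$ and $Y^h$ are independent.\qed

\section{Asymptotics of the covariance}\label{sec:cov}

We separate the first chaos in \eqref{F}:
\[
  F_t=\eta(g_t)+R_t,\qquad R_t:=\int_\X g_t(a)[U(a)-1]\,\eta(\d a).
\]

\begin{proposition}\label{pr:cov}
For $0<t\le\tau\le T$,
\[
  \big|\langle g_t,g_\tau\rangle_\HH-2tN\log N\big|\le CN
  \qquad\text{and}\qquad \E R_t^2\le CN.
\]
Consequently, $|\Cov(F_t,F_\tau)-2tN\log N|\le CN$.
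\end{proposition}

\begin{proof}
By \eqref{A1} and \eqref{A3},
$\langle g_t,g_\tau\rangle_\HH\le N\Lambda_t\le2tN\log N+CN$. For the lower
bound, let $s<t$ and note that $\int\chi_{s/t}\chi_{s/\tau}=tN/s$. Replace
$g_t(s,\cdot)$ and $g_\tau(s,\cdot)$ by these boxes, one at a time. By
\eqref{A1} and \eqref{A2}, each replacement changes the integral of the product
by at most $2t\tau s^{-3/2}$. Since $g_tg_\tau\ge0$, we may discard the times
$s<t/N^2$ and obtain
\[
  \langle g_t,g_\tau\rangle_\HH
  \ge\int_{t/N^2}^t\Big(\frac{tN}s-\frac{4t\tau}{s^{3/2}}\Big)\d s
  \ge2tN\log N-8\tau\sqrt t\,N.
\]
Next, Walsh's isometry, Lemma \ref{lem:Q}, and \eqref{A1} give
\[
  \E R_t^2\le C\int_0^t\sqrt s\,\frac{tN}s\,\d s\le CN.
\]
Because $\E U\equiv1$, the variables $R_t$ and $R_\tau$ are orthogonal to the
first chaos. Hence
$\Cov(F_t,F_\tau)=\langle g_t,g_\tau\rangle_\HH+\E[R_tR_\tau]$, and the last
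claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{th:TV}}\label{sec:TV}

Fix $t=T$, and drop the subscript from $F_t$, $g_t$, and $\Lambda_t$. In view
of \eqref{F} and Proposition \ref{pr:MS}, we need the variance of
$\Theta:=\langle DF,gU\rangle_\HH$.

\begin{proposition}\label{pr:key}
The variables $F$ and $\Theta$ belong to $\D^{1,2}$, and
$\|D_c\Theta\|_2\le C\Lambda\,g(c)$ for a.e.\ $c\in\X$. Hence
$\Var(\Theta)\le C\Lambda^2\|g\|_\HH^2$.
\end{proposition}

\begin{proof}
Let $G(a):=\int_0^NQ(a,(t,x))\,\d x$, so that $F=G(o)-N$. By Lemma \ref{lem:Q}
this is a Bochner integral in every $\D^{1,k}$. That lemma and \eqref{UQ} give,
for $a\in\X$,
\[
  \|U(a)\|_{1,k}\le C,\qquad\|G(a)\|_{1,k}\le Cg(a),
\]
\[
  D_cU(a)=U(c)Q(c,a),\qquad D_cG(a)=Q(a,c)G(c),\qquad D_cF=U(c)G(c).
\]
In particular,
\[
  \Theta=\int_\X g(a)\,U(a)^2G(a)\,\d a.
\]
By (iv), the integrand has $\D^{1,2}$-norm at most $Cg(a)^2$, which is
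integrable by \eqref{A3}. So $\Theta\in\D^{1,2}$, and we may differentiate
under the integral sign:
\[
  D_c\Theta=\int_\X g(a)\Big[2U(a)U(c)Q(c,a)G(a)+U(a)^2Q(a,c)G(c)\Big]\d a.
\]
Each product in the bracket has four factors. Bounding every factor in
$L^8(\Omega)$, we find
\begin{equation}\label{schur}
  \|D_c\Theta\|_2\le C\int_\X g(a)\Big[q(c,a)g(a)+q(a,c)g(c)\Big]\d a.
\end{equation}
Write $a=(s,y)$, and integrate the bracket in $y$ alone. The first term gives
$g(c)$ or $0$, by \eqref{CKg}. So does the second, because $q((s,\cdot),c)$ is
either a probability density or zero. Bounding the factor in front of the
bracket by its supremum over $y$, we conclude that
\[
  \|D_c\Theta\|_2\le2Cg(c)\int_0^t\sup_yg(s,y)\,\d s=2C\Lambda\,g(c).
\]
The variance bound now follows from (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:TV}]
Since $\E U(a)^2\ge1$, we have $\Var(F)\ge\|g\|_\HH^2$. Propositions
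\ref{pr:MS} and \ref{pr:key} therefore give
\[
  d_{\rm TV}\bigg(\frac{F}{\sqrt{\Var(F)}}\,,\,{\rm N}(0,1)\bigg)
  \le\frac{C\Lambda\|g\|_\HH}{\Var(F)}\le\frac{C\Lambda}{\|g\|_\HH}.
\]
Here $\Lambda\le C\log N$ by \eqref{A3}. By Proposition \ref{pr:cov},
$\|g\|_\HH^2\ge tN\log N$ once $N$ exceeds some $N_0(t)>\e$. The theorem
follows, as $F=N\mathcal S_{N,t}$.
\end{proof}

\section{Proof of Theorem \ref{th:FCLT}}\label{sec:FCLT}

We begin with an increment estimate that holds uniformly down to time zero.

\begin{proposition}[Tightness]\label{pr:tight}
For $0\le t<\tau\le T$ and $k\ge2$,
\[
  \|F_\tau-F_t\|_k^2\le C\sqrt{\tau-t}\;N\log N.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon:=\tau-t$ and $\Delta:=g_\tau-g_t$. By \eqref{F}, the
Burkholder--Davis--Gundy and Minkowski inequalities, and Lemma \ref{lem:Q},
\[
  \|F_\tau-F_t\|_k^2\le C\int_\X\Delta(a)^2\|U(a)\|_k^2\,\d a
  \le C\|\Delta\|_\HH^2.
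\]
Note that $\Lambda_t+\Lambda_\tau\le C\sqrt\tau\log N$ by \eqref{A3}.

If $t\le\tau/2$, then $\tau\le2\varepsilon$, and \eqref{A3} gives
$\|\Delta\|_\HH^2\le N(\Lambda_t+\Lambda_\tau)\le C\sqrt\varepsilon\,N\log N$.

Suppose that $t>\tau/2$. By \eqref{A1}, the times $s\in[t,\tau)$ contribute at
most $2N\varepsilon$ to $\|\Delta\|_\HH^2$. For $s<t$, \eqref{CKg} gives
\[
  \Delta(s,y)=\int_\R q\big((s,y),(t,x)\big)\big[g_\tau(t,x)-\chi_1(x)\big]\d x.
\]
The kernel has integral one in $y$. Therefore, by \eqref{A2},
\[
  \|\Delta(s,\cdot)\|_{L^1}
  \le\|g_\tau(t,\cdot)-\chi_{t/\tau}\|_{L^1}+\|\chi_{t/\tau}-\chi_1\|_{L^1}
  \le2\sqrt{\frac{\tau\varepsilon}t}+\frac{2N\varepsilon}\tau
  \le CN\sqrt{\frac\varepsilon\tau}.
\]
It follows that
\[
  \int_0^t\|\Delta(s,\cdot)\|_{L^2}^2\,\d s
  \le\int_0^t\|\Delta(s,\cdot)\|_{L^\infty}\|\Delta(s,\cdot)\|_{L^1}\,\d s
  \le C(\Lambda_t+\Lambda_\tau)N\sqrt{\frac\varepsilon\tau}
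  \le C\sqrt\varepsilon\,N\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FCLT}]
The process in question is $X_N(t):=F_t/\sqrt{N\log N}$. It starts at zero, and
$\E|X_N(\tau)-X_N(t)|^8\le C|\tau-t|^2$ by Proposition \ref{pr:tight}. By
Kolmogorov's criterion \cite[Theorem 3.23 and Corollary 16.9]{Kallenberg}, the
$X_N$ have continuous versions, whose laws are tight in $C[0,T]$.

By Proposition \ref{pr:cov}, $X_N(t)-\eta(g_t)/\sqrt{N\log N}\to0$ in
$L^2(\Omega)$ for each $t$. By the same proposition, the centered Gaussian
process $t\mapsto\eta(g_t)/\sqrt{N\log N}$ has covariance tending to
$2(t\wedge\tau)$. So the finite-dimensional distributions of $X_N$ converge to
those of $\sqrt2\,B$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:g}
For $0<s<t$ and $N\ge\e$,
\begin{gather}
  0\le g_t(s,\cdot)\le\frac ts,\qquad\int_\R g_t(s,y)\,\d y=N,\label{A1}\\
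  \|g_t(s,\cdot)-\chi_{s/t}\|_{L^1}\le2\sqrt{\frac{t(t-s)}s}\le\frac{2t}{\sqrt s},
  \label{A2}\\
  \Lambda_t\le2t\log N+2\sqrt t,\qquad\|g_t\|_\HH^2\le N\Lambda_t.\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{q}, $g_t(s,\cdot)=\chi_{s/t}*\bm p_v$ with $v=s(t-s)/t$. This gives
\eqref{A1}. A shift by $z$ moves $\chi_{s/t}$ by at most $2|z|t/s$ in $L^1$,
and $\int|z|\,\bm p_v(z)\,\d z\le\sqrt v$. This gives \eqref{A2}. If
$s\le t/N^2$, then $v\ge s/2$, so $g_t(s,\cdot)\le N\bm p_v(0)\le N/\sqrt s$.
Hence
\[
  \Lambda_t\le\int_0^{t/N^2}\frac N{\sqrt s}\,\d s+\int_{t/N^2}^t\frac ts\,\d s
  =2\sqrt t+2t\log N.
\]
The bound on $\|g_t\|_\HH^2$ follows from the second part of \eqref{A1}.
\end{proof}

\end{document}
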